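\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Characteristic Polynomials of Hermitian Wigner Matrices]
{A Short Proof of the Sine Kernel Asymptotics \\[5pt]
for the Characteristic Polynomial \\[5pt]
of a Hermitian Wigner Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of G\"otze and K\"osters on the
second-order correlation function of the characteristic polynomial of a
Hermitian Wigner matrix. An orthogonal expansion of the determinant
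expresses this function through Hermite kernels, and the limit then follows
from Mehler's formula at real arguments and the Weierstrass approximation
theorem. The proof is self-contained and needs no recursions, contour
integrals or asymptotic formulas for Hermite polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Averages of products of characteristic polynomials have been studied
intensively since \textsc{Keating} and \textsc{Snaith} \cite{KS} used them
to model the moments of the Riemann zeta function. For the Gaussian Unitary
Ensemble (GUE) and other unitary-invariant ensembles, they can be computed
from the joint density of the eigenvalues, and their local limits are
governed by the sine kernel (see e.g.\ \textsc{Br\'ezin} and
\textsc{Hikami} \cite{BH}, \textsc{Strahov} and \textsc{Fyodorov}
\cite{SF}). This note deals with Wigner matrices, for which no such density
is at hand.

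Fix a probability distribution $Q$ on $\rr$ with
\begin{equation}
\label{moments}
\int x \, Q(dx) = 0 \,, \qquad
\int x^2 \, Q(dx) = \tfrac12 \,, \qquad
b := \int x^4 \, Q(dx) < \infty \,.
\end{equation}
Let $X_N = (X_{ij})_{1 \le i,j \le N}$ be the Hermitian matrix for which
the variables $X_{ii}/\sqrt2$, $\operatorname{Re} X_{ij}$ and
$\operatorname{Im} X_{ij}$ $(i<j)$ are independent with distribution $Q$,
and put
\[
f(N;x,y) := \ee \big( \det(X_N - x) \, \det(X_N - y) \big)
\qquad (x,y \in \rr) \,.
\]
Throughout, $\xi \in (-2,+2)$ is fixed, and we write
\[
\varrho := \frac{\sqrt{4-\xi^2}}{2\pi} \,, \qquad
\lambda_N(\mu) := \sqrt{N} \xi + \frac{\mu}{\sqrt{N} \varrho} \,, \qquad
\mathbb{S}(\mu,\nu) := \frac{\sin \pi(\mu-\nu)}{\pi(\mu-\nu)} \,,
\]
with $\mathbb{S}(\mu,\mu) := 1$. Our aim is a simple proof of the main
result of \textsc{G\"otze} and \textsc{K\"osters} \cite[Theorem~1.1]{GK}:

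\begin{theorem}
\label{main}
Suppose that $Q$ satisfies \eqref{moments}. Then, for all $\xi \in (-2,+2)$
and all $\mu,\nu \in \rr$,
\[
\lim_{N \to \infty} \frac{e^{-N\xi^2/2}}{\sqrt{2\pi N} \, N!} \,
f \big( N;\lambda_N(\mu),\lambda_N(\nu) \big)
= e^{b-3/4} \cdot e^{\xi(\mu+\nu)/(2\varrho)} \cdot \varrho \cdot
\mathbb{S}(\mu,\nu) \,.
\]
\end{theorem}

The centered version \cite[Proposition~1.3]{GK} comes out of the same
argument:

\begin{proposition}
\label{centered}
Theorem \ref{main} remains true when $f(N;x,y)$ is replaced by the
covariance $\widetilde{f}(N;x,y)$ of $\det(X_N - x)$ and $\det(X_N - y)$.
\end{proposition}

The proof in \cite{GK} reduces five coupled recursions to a differential
equation for the exponential generating function of $f$. The limit is then
extracted from a contour integral, which is split into a main term and
three error terms. \textsc{K\"osters} \cite{Ko1,Ko2} carried this method
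over to real symmetric matrices and to the edge of the spectrum.
\textsc{Shcherbina} \cite{Sh} treated all even orders, for symmetric $Q$
with sufficiently many moments, by Grassmann integration and steepest
descent. \textsc{Beck}, \textsc{Lv} and \textsc{Potechin} \cite{BLP}
obtained the generating function, for more general matrices, by classifying
and counting the components of the multigraph formed by two permutations.
Their approach replaces the recursions, but not the asymptotic analysis.

We shorten both halves of the argument. First, we center the cycles in the
Leibniz expansion of a \emph{single} determinant. The resulting terms are
orthogonal, so the second moment is a diagonal sum, and only one count is
needed, that of the $2$-cycles of a permutation. Second, we pass to the
limit by positivity. The Hermite kernel is a difference of two sums of
squares, and for such sums it is enough to know the limit of the Laplace
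transform at \emph{real} arguments. Thus there are no error terms to
estimate.

The ingredients have precedents. Expansions of characteristic polynomials
in terms of cycles and matching polynomials go back to \textsc{Godsil} and
\textsc{Gutman} \cite{GG}. \textsc{Koehler} and \textsc{Leung} \cite{KL}
use an exact resummation over matchings to study Wigner matrices away from
the spectrum, and we claim no novelty for the expansion \eqref{expansion}
itself. The formula for $f$ in Lemma \ref{exact} is equivalent, by Mehler's
formula, to the generating function in \cite{GK}. Our passage to the limit
is Karamata's method, familiar from the heat kernel proof of Weyl's law.
In the setting of free fermions, \textsc{Dean}, \textsc{Le~Doussal},
\textsc{Majumdar} and \textsc{Schehr} \cite{DLMS} derive the bulk kernel by
Laplace inversion of the heat kernel, and \textsc{Deleporte} and
\textsc{Lambert} \cite{DL} prove much more general local Weyl laws with the
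help of a Tauberian theorem. The point of this note is that orthogonality
and positivity together yield Theorem \ref{main} in a few steps, all of
which are carried out below.

Section~2 contains the exact formula for $f$, together with Mehler's
formula. Theorem \ref{main} is proved in Section~3, and Proposition
\ref{centered} in Section~4.

\section{An Orthogonal Expansion}

A \emph{matching} of a finite set is a collection of disjoint two-element
subsets. We define the (monic) Hermite polynomials by
\begin{equation}
\label{hermite}
H_n(x) := \sum_{\mathcal{M}} (-1)^{|\mathcal{M}|} \, x^{n-2|\mathcal{M}|}
= \ee (x + \ii G)^n \,,
\end{equation}
where $\mathcal{M}$ runs over the matchings of $\{1,\dots,n\}$ and $G$ is a
standard Gaussian variable. The two expressions agree by the binomial
theorem, since $\ee G^k$ is the number of ways to split $k$ points into
pairs. Put $\beta := b - \tfrac34$.

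\begin{lemma}
\label{exact}
For all $N \ge 1$ and $x,y \in \rr$,
\[
\frac{f(N;x,y)}{N!} = \sum_{m=0}^{\infty} \frac{\beta^m}{m!}
\sum_{0 \le j \le N-2m} \frac{H_j(x) \, H_j(y)}{j!} \,.
\]
\end{lemma}

\begin{proof}
By \eqref{moments}, we have $\ee X_{ii} = 0$, $\ee X_{ii}^2 = 1$ and, for
$i \ne j$,
\[
\ee X_{ij} = \ee X_{ij}^2 = 0 \,, \qquad \ee |X_{ij}|^2 = 1 \,, \qquad
\Var |X_{ij}|^2 = 2b - \tfrac12 = 1 + 2\beta \,.
\]
To each cycle $c$ we attach a centered variable $Y_c$, namely
\[
Y_{(i)} := -X_{ii} \,, \qquad
Y_{(i\,j)} := 1 - |X_{ij}|^2 \,, \qquad
Y_{(i_1 \dots i_k)} := - X_{i_1 i_2} X_{i_2 i_3} \cdots X_{i_k i_1}
\quad (k \ge 3) \,.
\]
For a permutation $\sigma$ of a set $A \subseteq \{1,\dots,N\}$, let
$Y_\sigma$ be the product of the $Y_c$ over its cycles. (The empty product
is $1$.)

In the Leibniz formula for $\det(x - X_N)$, a cycle $c$ contributes, sign
included, the factor $x + Y_c$, $-1 + Y_c$ or $Y_c$, according as its
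length is $1$, $2$ or at least $3$. Multiply out. In each term, the cycles
for which $Y_c$ is chosen form a permutation $\sigma$ of some set $A$. The
other cycles amount to an arbitrary matching of the complement of $A$, with
weight $-1$ for each pair and $x$ for each unmatched point. Hence, by
\eqref{hermite},
\begin{equation}
\label{expansion}
\det(x - X_N) = \sum_{A \subseteq \{1,\dots,N\}} H_{N-|A|}(x)
\sum_{\sigma \in \Sym(A)} Y_\sigma \,.
\end{equation}

The variables $Y_\sigma$ are orthogonal. To see this, consider the
undirected graph of $\sigma$, with edges $\{i,\sigma(i)\}$, $i \in A$, so
that a fixed point gives a loop and a $2$-cycle gives a single edge. Then
$Y_\sigma$ is a product of independent, centered, square-integrable
factors, one for each edge, and each factor depends only on the matrix
entry at that edge. If $\sigma$ and $\tau$ have different graphs, an edge
which lies in only one of them contributes the factor $0$ to
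$\ee (Y_\sigma \overline{Y_\tau})$. If they have the same graph but
$\sigma \ne \tau$, then $\tau$ reverses some cycle of $\sigma$ of length at
least $3$, and an edge of this cycle contributes
$\ee (X_{ij} \overline{X_{ji}}) = \ee X_{ij}^2 = 0$.

Moreover, $\ee |Y_\sigma|^2 = (1+2\beta)^{c_2(\sigma)}$, where
$c_2(\sigma)$ is the number of $2$-cycles. Expanding this power means
marking some of the $2$-cycles, with weight $2\beta$ each. On $k \ge 2m$
points, there are $\frac{k!}{2^m m! (k-2m)!} \cdot (k-2m)!$ permutations
with $m$ marked $2$-cycles. Therefore
\begin{equation}
\label{count}
\sum_{\sigma \in \Sym(A)} \ee |Y_\sigma|^2
= k! \sum_{0 \le m \le k/2} \frac{\beta^m}{m!} \qquad (|A| = k) \,.
\end{equation}
Since both determinants are real, $f(N;x,y)$ is the $L^2$ inner product of
$\det(x - X_N)$ and $\det(y - X_N)$. With $j = N - |A|$, we obtain
\[
f(N;x,y) = \sum_{j=0}^{N} \binom{N}{j} H_j(x) \, H_j(y) \, (N-j)!
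\sum_{0 \le m \le (N-j)/2} \frac{\beta^m}{m!} \,,
\]
and it remains to divide by $N!$ and to exchange the sums.
\end{proof}

\begin{remark*}
Equation \eqref{count} explains the constant in Theorem \ref{main}. The
number of $2$-cycles of a large random permutation is asymptotically a
Poisson variable $P$ with mean $\tfrac12$, and
$\ee (1+2\beta)^P = e^{b-3/4}$.
\end{remark*}

The only other fact about Hermite polynomials that we need is Mehler's
formula. We include its classical proof (cf.\ Section~6.1 in
\textsc{Andrews}, \textsc{Askey} and \textsc{Roy} \cite{AAR}).

\begin{lemma}
\label{mehler}
Let $x,y \in \rr$, $s := \frac{x+y}{2}$ and $d := \frac{x-y}{2}$. Then, for
$0 < z < 1$,
\[
e^{-(x^2+y^2)/4} \sum_{j=0}^{\infty} \frac{H_j(x) \, H_j(y)}{j!} \, z^j
= \frac{1}{\sqrt{1-z^2}} \,
\exp \left( - \frac{s^2}{2} \cdot \frac{1-z}{1+z}
            - \frac{d^2}{2} \cdot \frac{1+z}{1-z} \right) .
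\]
\end{lemma}

\begin{proof}
Let $U,V$ be independent standard Gaussian variables. Then so are
$(U \pm V)/\sqrt2$, and \eqref{hermite} gives $H_j(x) H_j(y) = \ee W^j$,
where
\[
W := \Big( x + \ii \tfrac{U+V}{\sqrt2} \Big)
     \Big( y + \ii \tfrac{U-V}{\sqrt2} \Big)
= \Big( s + \ii \tfrac{U}{\sqrt2} \Big)^2
- \Big( d + \ii \tfrac{V}{\sqrt2} \Big)^2 .
\]
As $2|W| \le x^2 + y^2 + U^2 + V^2$, we have $\ee e^{z|W|} < \infty$, so
the series converges absolutely to $\ee e^{zW}$. Now apply the Gaussian
integral
\[
\ee \exp \Big( t \big( a + \ii \tfrac{U}{\sqrt2} \big)^2 \Big)
= \frac{1}{\sqrt{1+t}} \, \exp \Big( \frac{a^2 t}{1+t} \Big)
\qquad (a \in \rr, \ t > -1)
\]
with $(a,t) = (s,z)$ and $(a,t) = (d,-z)$, and use
$(x^2+y^2)/4 = (s^2+d^2)/2$.
\end{proof}

\section{The Proof of Theorem \ref{main}}

For integers $j,k \ge 0$, put
\[
\psi_{N,j}(\mu) := \frac{e^{-\lambda_N(\mu)^2/4}}{(2\pi N)^{1/4}} \cdot
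\frac{H_j(\lambda_N(\mu))}{\sqrt{j!}} \,, \qquad
T_{N,k}(\mu,\nu) := \sum_{0 \le j \le N-k}
\psi_{N,j}(\mu) \, \psi_{N,j}(\nu) \,.
\]
The theorem will follow from the sine kernel limit for these sums:

\begin{proposition}
\label{sine}
For every fixed $k \ge 0$ and all $\mu,\nu \in \rr$,
\[
\lim_{N \to \infty} T_{N,k}(\mu,\nu) = \varrho \cdot \mathbb{S}(\mu,\nu) \,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exact},
\begin{equation}
\label{series}
\frac{e^{-N\xi^2/2}}{\sqrt{2\pi N} \, N!} \,
f \big( N;\lambda_N(\mu),\lambda_N(\nu) \big)
= C_N \sum_{m=0}^{\infty} \frac{\beta^m}{m!} \, T_{N,2m}(\mu,\nu) \,,
\end{equation}
where
\[
C_N := \exp \Big( \tfrac14 \lambda_N(\mu)^2 + \tfrac14 \lambda_N(\nu)^2
- \tfrac12 N \xi^2 \Big) \longrightarrow e^{\xi(\mu+\nu)/(2\varrho)} \,.
\]
We have $2|T_{N,2m}(\mu,\nu)| \le T_{N,0}(\mu,\mu) + T_{N,0}(\nu,\nu)$,
which is bounded in $N$ by Proposition \ref{sine}. Hence we may take the
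limit term by term, and the series in \eqref{series} tends to
$e^{\beta} \cdot \varrho \cdot \mathbb{S}(\mu,\nu)$.
\end{proof}

To prove Proposition \ref{sine}, we use a form of the continuity theorem
for Laplace transforms (cf.\ Section~XIII.1 in \textsc{Feller} \cite{Fe}).

\begin{lemma}
\label{continuity}
Let $M,M_1,M_2,\dots$ be non-negative measures on $[0,\infty)$ whose
Laplace transforms are finite for $p > 0$ and satisfy
$\int e^{-pt} \, M_N(dt) \to \int e^{-pt} \, M(dt)$ for all $p > 0$. If
$M(\{1\}) = 0$ and $t_N \to 1$, then $M_N([0,t_N]) \to M([0,1])$.
\end{lemma}

\begin{proof}
Let $g$ be continuous with compact support in $[0,\infty)$. By the
Weierstrass theorem, $e^t g(t)$ is a uniform limit of polynomials in
$e^{-t}$. Since the integrals $\int e^{-t} \, M_N(dt)$ are bounded, the
hypothesis for $p = 1,2,3,\dots$ gives $\int g \, dM_N \to \int g \, dM$.
For large $N$, the indicator of $[0,t_N]$ lies between two fixed trapezoidal
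functions which agree outside $[1-\varepsilon,1+\varepsilon]$. Let
$N \to \infty$ and then $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sine}]
Let $p > 0$ and $\eta := (\mu-\nu)/(2\varrho)$. Apply Lemma \ref{mehler}
with $x = \lambda_N(\mu)$, $y = \lambda_N(\nu)$ and $z = e^{-p/N}$. Since
$s^2/N \to \xi^2$, $N d^2 = \eta^2$ and $N(1-z) \to p$, we get
\begin{align}
\lim_{N \to \infty} \sum_{j=0}^{\infty}
e^{-pj/N} \, \psi_{N,j}(\mu) \, \psi_{N,j}(\nu)
&= \frac{1}{\sqrt{4\pi p}} \, e^{-p\xi^2/4 - \eta^2/p} \nonumber \\
&= \frac{1}{2\pi} \int_{\rr} e^{-p(u^2+\xi^2/4)} \cos(2\eta u) \, du \,.
\label{laplace}
\end{align}
Now consider the non-negative measures
\[
M_N^{\pm} := \sum_{j=0}^{\infty}
\big( \psi_{N,j}(\mu) \pm \psi_{N,j}(\nu) \big)^2 \, \delta_{j/N} \,,
\]
and let $M^{\pm}$ be the image of $\frac1\pi (1 \pm \cos 2\eta u) \, du$
under the map $u \mapsto u^2 + \xi^2/4$. By \eqref{laplace} for the pairs
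$(\mu,\mu)$, $(\nu,\nu)$ and $(\mu,\nu)$, the Laplace transform of
$M_N^{\pm}$ converges to that of $M^{\pm}$. The measures $M^{\pm}$ have no
atoms, and $u^2 + \xi^2/4 \le 1$ is equivalent to $|u| \le \pi\varrho$.
Thus Lemma \ref{continuity} with $t_N = 1 - k/N$ yields
\begin{align*}
T_{N,k}(\mu,\nu)
&= \tfrac14 \big( M_N^{+}([0,t_N]) - M_N^{-}([0,t_N]) \big) \\
&\longrightarrow \frac{1}{2\pi} \int_{-\pi\varrho}^{\pi\varrho}
\cos(2\eta u) \, du = \varrho \cdot \mathbb{S}(\mu,\nu) \,. \qedhere
\end{align*}
\end{proof}

\section{The Proof of Proposition \ref{centered}}

Taking expectations in \eqref{expansion} leaves only the term
$A = \emptyset$, so that $\ee \det(x - X_N) = H_N(x)$. Therefore
\[
\widetilde{f}(N;x,y) = f(N;x,y) - H_N(x) \, H_N(y) \,.
\]
Replacing $f$ by $\widetilde{f}$ thus decreases the left-hand side of
\eqref{series} by
\[
C_N \, \psi_{N,N}(\mu) \, \psi_{N,N}(\nu)
= C_N \big( T_{N,0}(\mu,\nu) - T_{N,1}(\mu,\nu) \big) \,,
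\]
and this tends to zero by Proposition \ref{sine}. \qed

\end{document}
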